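\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\Large \sc Semiclassical Eigenvalue Bounds for \\ Relativistic Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Riesz means of eigenvalues of non-local Schr\"odinger operators are compared with their phase space integrals by
means of two trace inequalities. The first gives the Lieb--Thirring inequality with the sharp semiclassical constant
for $\gamma\geq2$, matrix potentials, and a class of convex kinetic energies containing $|p_1|+\ldots+|p_d|$ in every
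dimension. The second shows that the Lieb--Thirring conjecture for $-\Delta$ implies the sharp inequality for
$(-\Delta+m^2)^s$, $1/2\leq s<1$, $\gamma\geq1/s$. Unconditionally, it determines the constant for these operators
within a factor $2/\sqrt3$.
\end{abstract}

\section{Introduction}
The spectrum of a non-local Schr\"odinger operator can rarely be computed. One of the exceptions is the massless
relativistic oscillator $(-d^2/dx^2)^{1/2}+x^2$, whose eigenvalues were identified by L\H{o}rinczi and Ma{\l}ecki
\cite{LM} through the zeroes of the Airy function and its derivative. The trace asymptotics they derived agrees with
the prediction of classical phase space. For a general potential one cannot hope for formulae, but one can ask whether
phase space gives an exact upper bound.

Let $p=-i\nabla$ and $H=T(p)-V$ on $L^2(\R^d)$. The question concerns the best constant $R$ in
\begin{equation}
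\label{LT}
\Tr H_-^\gamma\leq R\int_{\R^d}\int_{\R^d}\big(V(x)-T(\xi)\big)_+^\gamma\,\frac{dx\,d\xi}{(2\pi)^d}.
\end{equation}
By Weyl's law $R\geq1$. For $T(p)=-\Delta$ this is the problem of Lieb and Thirring \cite{LT}. In that case $R=1$ for
$\gamma\geq3/2$, by \cite{LT,AL} on the line and by Laptev and Weidl \cite{LW} in all dimensions; Stubbe \cite{St}
gave a commutator proof for $\gamma\geq2$. The remaining one-dimensional constants were recently found in
\cite{RS,O}, and \cite{FI,CDL} contain further progress. The Lieb--Thirring conjecture states, in particular, that
$R=1$ for $\gamma=1$ and $d\geq3$.

For relativistic and fractional kinetic energies finiteness of $R$ goes back to Daubechies \cite{D}; see also
\cite{HL} and the review \cite{F}. We know of no published determination of $R$ for these operators, since the
scattering and commutator identities behind \cite{LW,St} depend on the symbol being quadratic. For $\sqrt{-\Delta}$ in
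$\R^3$ and $\gamma\geq1$ the estimate of \cite{FHJN} gives a bound on $R$ of about $1.77$. Frank and Laptev \cite{FL}
compared $\sqrt{-\Delta}$ with $-\Delta$ through the inequality of Birman, Koplienko and Solomyak \cite{BKS}, at the
cost of a factor $d+1$ when $\gamma=2$.

We obtain two results. The first (Theorem \ref{sharp}) is that \eqref{LT} holds with $R=1$ for all $\gamma\geq2$, in
every dimension and for matrix potentials, whenever
$$
T(\xi)=T_1(\xi_1)+\ldots+T_d(\xi_d)
$$
and each $T_j$ is convex and affine on one side of its minimum. On the other side $T_j$ is an arbitrary convex
function. The class contains $|p_1|+\ldots+|p_d|$, which corresponds to the Cauchy process with independent
coordinates (Corollary \ref{cauchy}), and the exponent $2$ cannot be lowered in it (Remark \ref{two}). By Fourier
duality the bound also holds for every kinetic energy under linear confinement (Corollary \ref{dual}).

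The second result (Theorem \ref{comparison}) concerns the isotropic operators $(-\Delta+m^2)^s-m^{2s}$ with
$1/2\leq s<1$ and $m\geq0$. For $\gamma\geq1/s$ their constant $R$ does not exceed that of $-\Delta$ at $\gamma=1$.
Thus the loss in \cite{FL} is removed completely, and the Lieb--Thirring conjecture implies the sharp relativistic
inequality for $\gamma\geq2$. Together with \cite{O} we get $R\leq2/\sqrt3$ in all dimensions (Corollary
\ref{uncond}). We do not prove $R=1$ for the isotropic operators in $d\geq2$ unconditionally, and we do not know
whether the one-sided affinity in the first result can be dropped.

Both results come from inequalities for finite matrices. In Theorem \ref{average} a matrix path is kept positive by
Skorokhod reflection \cite{T}. A sweep with a cumulative matrix, in position rather than momentum space, appears in
\cite{RS}, and the treatment of one coordinate at a time is the idea of \cite{LW}. Theorem \ref{powers} refines
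\cite{BKS} by using the trial projection of Powers and St{\o}rmer \cite{PS} along a pencil. Its right hand side has the
form of the integrals of Frenkel \cite{Fr} and Hirche and Tomamichel \cite{HT}. A related comparison without positive
parts is in \cite{BHT}, and counting functions of shifted pencils are also used in \cite{YG}.

The paper is organized as follows. Section 2 contains the two trace inequalities. In Section 3 we pass to operators on
$L^2(\R^d)$ and derive the eigenvalue bounds. Section 4 is an appendix, which lists the standard facts on trace
functions that we use and constructs the reflected path.

\section{Trace inequalities}
For a self-adjoint operator $X$ we write $X_\pm=(|X|\pm X)/2$. The symbol $X_\pm^\gamma$ stands for $(X_\pm)^\gamma$,
and traces of non-negative operators take values in $[0,\infty]$. The labels (F1)--(F5) refer to the Appendix.

\subsection{Averages over translations}
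We call a function $T:\R\to[0,\infty)$ \emph{admissible} if it is convex, $T(0)=0$, $T(\xi)\to\infty$ as
$|\xi|\to\infty$, and $T$ is affine on $[0,\infty)$ or on $(-\infty,0]$. Examples are $|\xi|+b\xi$ with $|b|<1$, and
$\xi_++\xi_-^\alpha$ with $\alpha\geq1$.

The following observation will be used repeatedly. If $X,Y$ are Hermitian matrices, $G\geq0$ and $XG=YG$, then also
$GX=GY$, and hence
\begin{equation}
\label{bessel}
\Tr GX_+^2\leq\Tr GX^2=\Tr XGX=\Tr YGY=\Tr GY^2.
\end{equation}

\begin{thm}
\label{average}
Let $T$ be admissible, $\gamma\geq2$, and let $C$ and $V$ be Hermitian matrices of the same size. Then
\begin{equation}
\label{eq:average}
\int_\R\Tr\big(V-T(C+\xi)\big)_+^\gamma\,d\xi\leq\int_\R\Tr\big(V-T(\xi)\big)_+^\gamma\,d\xi.
\end{equation}
\end{thm}

\begin{proof}
The argument has four steps.

\medskip
\noindent
\emph{(Step 1)} We first make some reductions. For $\gamma>2$ the function $u_+^\gamma$ is a positive multiple of
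$\int_0^\infty(u-t)_+^2t^{\gamma-3}dt$. As in \cite{AL}, replacing $V$ by $V-t$ reduces the claim to $\gamma=2$.
Replacing $V$ by $V_+$ does not decrease the left hand side, by (F2), and does not change the right hand side. So let
$V\geq0$. After changing the signs of $\xi$ and $C$ if necessary, we have
$$
T(\xi)=v\xi_++\tau(\xi_-),
$$
where $v>0$ and $\tau$ is convex with $\tau(0)=0$. We may also assume that the right derivative $\tau'$ satisfies
$\tau'(0)>0$. Indeed, the general case follows by applying the result to $T(\xi)+\varepsilon|\xi|$ and using Fatou's
lemma as $\varepsilon\to0$.

Choose $a<b$ such that $C+a\leq0\leq C+b$ and both $T(C+a)$ and $T(C+b)$ are at least $\|V\|$. The integrand on the
left of \eqref{eq:average} vanishes outside $[a,b]$. For $\xi\in[a,b]$ put
$$
E_-=\one_{(-\infty,0)}(C+\xi),\qquad E_+=1-E_-,\qquad W=\tau\big((C+\xi)_-\big),\qquad
G=\tau'\big((C+\xi)_-\big)E_-.
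$$
These matrices commute. The path $W$ is Lipschitz, $W'=-G\leq0$ almost everywhere, $W(a)\geq\|V\|$ and $W(b)=0$. By
Lemma \ref{reflection} there is a Lipschitz path $Z$ with $Z(b)=0$ and $Z'\leq0$ such that
\begin{equation}
\label{flux}
L:=V-W+Z\geq0,\qquad\int_a^b\Tr GL^2\,d\xi=\frac13\Tr V^3-\frac13\Tr L(a)^3.
\end{equation}
In particular $Z\geq0$. Define
$$
K=L-v(C+\xi)_+=V-T(C+\xi)+Z.
$$
Since $KE_-=LE_-$, by (F2) and \eqref{bessel} we obtain
\begin{equation}
\label{split}
\Tr\big(V-T(C+\xi)\big)_+^2\leq\Tr K_+^2\leq\Tr E_+K_+^2+\Tr E_-L^2.
\end{equation}
We estimate the integrals of the two terms separately.

\medskip
\noindent
\emph{(Step 2)} We have $K'=G+Z'-vE_+$ almost everywhere, and $KG=LG$. Hence (F1), the inequality $Z'\leq0$ and
\eqref{bessel} give
$$
\frac13\frac{d}{d\xi}\Tr K_+^3=\Tr K_+^2(G+Z'-vE_+)\leq\Tr GL^2-v\Tr E_+K_+^2.
$$
Moreover, $K(a)=L(a)\geq0$ and $K(b)=V-T(C+b)\leq0$. Integrating and using \eqref{flux} we get
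\begin{equation}
\label{right}
\int_a^b\Tr E_+K_+^2\,d\xi\leq\frac1{3v}\Tr V^3=\int_0^\infty\Tr\big(V-T(\xi)\big)_+^2\,d\xi.
\end{equation}

\medskip
\noindent
\emph{(Step 3)} We claim that for every $t\in(0,\infty]$
\begin{equation}
\label{level}
\int_a^b\Tr G\one_{\{W<t\}}L^2\,d\xi\leq\int_0^t\Tr(V-w)_+^2\,dw.
\end{equation}
If $t\geq\|V\|$, the right hand side equals $\frac13\Tr V^3$ and the claim follows from \eqref{flux}. For $t<\|V\|$
consider
$$
M=L-(t-W)_+,\qquad G_t=G\one_{\{W\geq t\}}.
$$
Then $M(a)=L(a)$, $M(b)=V-t$, $MG_t=LG_t$, and $M'=G_t+Z'$ almost everywhere. As in Step 2,
$$
\frac13\frac{d}{d\xi}\Tr M_+^3\leq\Tr G_tM_+^2\leq\Tr G_tL^2,
$$
so that
$$
\int_a^b\Tr G_tL^2\,d\xi\geq\frac13\Tr(V-t)_+^3-\frac13\Tr L(a)^3.
$$
Subtracting this from the identity in \eqref{flux} bounds the left hand side of \eqref{level} by
$\frac13\Tr V^3-\frac13\Tr(V-t)_+^3$. This equals the right hand side of \eqref{level}.

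\medskip
\noindent
\emph{(Step 4)} Let $\eta$ be the inverse function of $\tau$. Since $\tau$ is convex and $\tau'(0)>0$, the right
derivative $\eta'(w)=1/\tau'(\eta(w))$ is bounded, non-increasing and right continuous. Thus
$\eta'(w)=\mu((w,\infty])$ for a finite positive measure $\mu$ on $(0,\infty]$, and
$$
E_-=G\,\eta'(W)=\int G\one_{\{W<t\}}\,\mu(dt).
$$
Integrating \eqref{level} with respect to $\mu$ yields
$$
\int_a^b\Tr E_-L^2\,d\xi\leq\int_0^\infty\Tr(V-w)_+^2\,\eta'(w)\,dw=\int_{-\infty}^0\Tr\big(V-T(\xi)\big)_+^2\,d\xi.
$$
Together with \eqref{split} and \eqref{right} this proves \eqref{eq:average}.
\end{proof}

\begin{cor}
\label{several}
Let $T_1,\ldots,T_d$ be admissible, $\gamma\geq2$, and let $C_1,\ldots,C_d,V$ be Hermitian matrices. Then
$$
\int_{\R^d}\Tr\Big(V-\sum_{j=1}^dT_j(C_j+\xi_j)\Big)_+^\gamma d\xi\leq
\int_{\R^d}\Tr\Big(V-\sum_{j=1}^dT_j(\xi_j)\Big)_+^\gamma d\xi.
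$$
\end{cor}
\begin{proof}
For $k=1,\ldots,d$ in turn, fix all variables other than $\xi_k$ and apply Theorem \ref{average} to $T_k$, $C_k$ and
the matrix $V-\sum_{j<k}T_j(\xi_j)-\sum_{j>k}T_j(C_j+\xi_j)$. Then integrate over the other variables.
\end{proof}

\subsection{Comparison of powers}
The inequality of \cite{BKS}, in the form given in \cite{FL}, states that $\Tr(A-B)_+^r\leq\Tr(A^r-B^r)_+$ for
$A,B\geq0$ and $r\geq1$. It loses a constant factor already for numbers. The next theorem loses nothing in that case.

\begin{thm}
\label{powers}
Let $1<r\leq2$, and let $A\geq0$ and $B\geq0$ be self-adjoint operators on a separable Hilbert space, with $A$
bounded. Then
\begin{equation}
\label{eq:powers}
\Tr(A-B)_+^r\leq(r-1)\int_1^\infty\Tr\big(A^r-\kappa^rB^r\big)_+\,(\kappa-1)^{r-2}\kappa^{-r}\,d\kappa.
\end{equation}
If $A$ and $B$ are numbers, equality holds.
\end{thm}

\begin{proof}
In Steps 1--3 we assume that $A$ and $B$ are matrices. For $\kappa\geq1$ put
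$$
U(\kappa)=\Tr(A-\kappa B)_+^r,\qquad\phi(\kappa)=U(\kappa)/\kappa,\qquad
g(\kappa)=\Tr\Pi_\kappa(A^r-\kappa^rB^r),
$$
where $\Pi_\kappa=\one_{(0,\infty)}(A-\kappa B)$. The function $\phi$ is $C^1$, non-increasing, and tends to zero at
infinity. Since $g(\kappa)\leq\Tr(A^r-\kappa^rB^r)_+$, it suffices to prove
\begin{equation}
\label{goal}
(r-1)\int_1^\infty g(\kappa)(\kappa-1)^{r-2}\kappa^{-r}\,d\kappa\geq\phi(1).
\end{equation}

\medskip
\noindent
\emph{(Step 1)} Let $r=2$ and $X=(A-\kappa B)_+$. The matrix $A^2-\kappa^2B^2$ is the Hermitian part of
$(A-\kappa B)(A+\kappa B)$. Therefore, by (F1),
$$
g(\kappa)=\Tr X(A+\kappa B)=\Tr X^2+2\kappa\Tr XB=U(\kappa)-\kappa U'(\kappa)=-\kappa^2\phi'(\kappa),
$$
and \eqref{goal} follows with equality.

\medskip
\noindent
\emph{(Step 2)} Let $1<r<2$, fix $\kappa$, and write $D=\kappa B$, $\Pi=\Pi_\kappa$ and $h=\Tr(A-D)_+$. For $c>0$
choose a basis $(v_j)$ such that
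$$
(A+c)v_j=\mu_j(D+c)v_j,\qquad\langle v_j,(D+c)v_k\rangle=\delta_{jk},
$$
and put $\Lambda(c)=\sum_{\mu_j>1}\log\mu_j$. The number of terms in this sum is the number of positive eigenvalues of
$A-D$, so it does not depend on $c$, and $\Lambda$ is smooth. First order perturbation theory gives
$$
\Lambda'(c)=-\sum_{\mu_j>1}(1-\mu_j^{-1})\|v_j\|^2.
$$
On the other hand, $(D+c)^{-1}-(A+c)^{-1}=\sum_j(1-\mu_j^{-1})v_jv_j^*$. Since $0\leq\Pi\leq1$, it follows that
\begin{equation}
\label{resolvent}
\Tr\Pi\big((D+c)^{-1}-(A+c)^{-1}\big)\leq-\Lambda'(c).
\end{equation}
We now use the representation
$$
u^r=k_r\int_0^\infty\Big(u-c+\frac{c^2}{u+c}\Big)c^{r-2}\,dc,\qquad k_r=\frac{\sin\pi(r-1)}{\pi},\quad u\geq0.
$$
With $q(c)=h-c\Lambda(c)$, inequality \eqref{resolvent} implies
$$
g(\kappa)\geq k_r\int_0^\infty\big(h+c^2\Lambda'(c)\big)c^{r-2}\,dc=k_r\int_0^\infty\big(q(c)-cq'(c)\big)c^{r-2}\,dc.
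$$
The numbers $\mu_j-1$ are the eigenvalues of $(D+c)^{-1/2}(A-D)(D+c)^{-1/2}$. Hence $q(c)=O(1/c)$ as $c\to\infty$,
and $q$ is bounded as $c\to0$. Integration by parts produces no boundary terms, and we arrive at
\begin{equation}
\label{gq}
g(\kappa)\geq k_r\,r\int_0^\infty q(c)\,c^{r-2}\,dc.
\end{equation}

\medskip
\noindent
\emph{(Step 3)} Let $n(\kappa,e)$ be the number of eigenvalues of $A-\kappa B$ greater than $e$. By Sylvester's law of
inertia, the number of $\mu_j$ greater than $\mu$ is $n(\kappa\mu,(\mu-1)c)$. Integrating this against $d\mu/\mu$ over
$(1,\infty)$ gives $\Lambda(c)$. The substitution $\mu=1+e/c$ then shows that
$$
q(c)=\int_0^\infty\Big(n(\kappa,e)-\frac{n(\kappa(1+e/c),e)}{1+e/c}\Big)de.
$$
The integrand is non-negative, because $n$ is non-increasing in its first argument. We insert this into \eqref{gq},
substitute $c=e/y$ for fixed $e$, and use $U(\kappa)=r\int_0^\infty n(\kappa,e)e^{r-1}de$. This gives
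\begin{align*}
g(\kappa)&\geq k_r\int_0^\infty\Big(U(\kappa)-\frac{U(\kappa(1+y))}{1+y}\Big)y^{-r}\,dy
=k_r\kappa^r\int_0^\infty\big(\phi(\kappa)-\phi(\kappa+z)\big)z^{-r}\,dz\\
&=\frac{k_r\kappa^r}{r-1}\int_\kappa^\infty|\phi'(w)|\,(w-\kappa)^{1-r}\,dw.
\end{align*}
Since $\int_1^w(\kappa-1)^{r-2}(w-\kappa)^{1-r}d\kappa=1/k_r$ for all $w>1$, the left hand side of \eqref{goal} is at
least $\int_1^\infty|\phi'(w)|dw=\phi(1)$. This proves \eqref{eq:powers} for matrices. For numbers, every inequality in
Steps 1--3 is an equality.

\medskip
\noindent
\emph{(Step 4)} In the general case let $B_\varepsilon=\varepsilon\lceil B/\varepsilon\rceil$. This operator has an
orthonormal basis of eigenvectors, and satisfies $B_\varepsilon\leq B+\varepsilon$ and $B_\varepsilon^r\geq B^r$. Let
$P_n$ be the projection onto the first $n$ of these eigenvectors, $A_n=P_nAP_n$ and $B_n=P_nB_\varepsilon P_n$. By
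(F5) we have $A_n^r\leq P_nA^rP_n$, while $B_n^r=P_nB_\varepsilon^rP_n\geq P_nB^rP_n$. Thus (F2) gives
$$
\Tr(A_n^r-\kappa^rB_n^r)_+\leq\Tr(A^r-\kappa^rB^r)_+.
$$
Consequently $\Tr(A_n-B_n)_+^r$ is bounded by the right hand side of \eqref{eq:powers}. By (F4) the same bound holds
for $\Tr(A-B_\varepsilon)_+^r$, and hence for $\Tr(A-B-\varepsilon)_+^r$. Letting $\varepsilon\to0$ completes the
proof.
\end{proof}

\section{Eigenvalues of $H$}
We work with bounded potentials, for which $H=T(p)-V$ is self-adjoint on the domain of $T(p)$. The inequalities extend
to unbounded potentials by truncation and monotone convergence of forms. Finiteness of $\Tr H_-^\gamma$ includes the
statement that the negative spectrum is discrete.

\subsection{Bounds with the semiclassical constant}
\begin{thm}
\label{sharp}
Let $T(\xi)=T_1(\xi_1)+\ldots+T_d(\xi_d)$ with admissible $T_j$, and let $\gamma\geq2$. Let $V$ be a bounded measurable
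function on $\R^d$ with values in the Hermitian $N\times N$ matrices. Then the operator $H=T(p)-V$ on
$L^2(\R^d;\mathbb{C}^N)$ satisfies
\begin{equation}
\label{eq:sharp}
\Tr H_-^\gamma\leq\int_{\R^d}\int_{\R^d}\tr\big(V(x)-T(\xi)\big)_+^\gamma\,\frac{dx\,d\xi}{(2\pi)^d},
\end{equation}
where $\tr$ is the matrix trace. The right hand side cannot be multiplied by a constant smaller than one.
\end{thm}

\begin{proof}
The function $F(u)=\int_{\R^d}(u-T(\xi))_+^\gamma d\xi$ is finite, non-negative and convex. The right hand side of
\eqref{eq:sharp} is $I=(2\pi)^{-d}\int\tr F(V(x))dx$, which we may assume finite.

For $\rho>0$ let $P_\rho$ be the projection onto the functions whose Fourier transform is supported in
$[-\rho,\rho]^d$. Divide this cube into $2^{nd}$ equal cubes, and let $Q_n\leq P_\rho$ be the finite rank projection
onto the functions whose Fourier transform is constant on each of them. On the range of $Q_n$ define $V_n=Q_nVQ_n$, and
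let $C_j$ multiply the Fourier transform on each small cube by the $j$th coordinate of its centre. Corollary
\ref{several} and (F3) give
\begin{equation}
\label{discrete}
\int_{\R^d}\Tr\Big(V_n-\sum_jT_j(C_j+\xi_j)\Big)_+^\gamma d\xi\leq\Tr F(V_n)\leq\Tr P_\rho F(V)P_\rho=(2\rho)^dI.
\end{equation}
Extend the matrix under the integral by zero to the orthogonal complement of the range of $Q_n$. Since $Q_n\to P_\rho$
strongly and $T$ is continuous, for every $\xi$ it converges strongly to $P_\rho(V-T(p+\xi))P_\rho$. By (F4) and
Fatou's lemma,
$$
\int_{\R^d}\Tr\big(P_\rho(V-T(p+\xi))P_\rho\big)_+^\gamma\,d\xi\leq(2\rho)^dI.
$$
Multiplication by $e^{i\xi\cdot x}$ commutes with $V$. It shows that the operator in this integrand is unitarily
equivalent to the compression of $-H$ to the momenta in $\xi+[-\rho,\rho]^d$. If $0<\sigma<\rho$ and
$\max_j|\xi_j|\leq\rho-\sigma$, this cube contains $[-\sigma,\sigma]^d$. Therefore, by (F2),
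$$
(2\rho-2\sigma)^d\,\Tr(P_\sigma HP_\sigma)_-^\gamma\leq(2\rho)^dI.
$$
We let $\rho\to\infty$, and then $\sigma\to\infty$ using (F4). This proves \eqref{eq:sharp}.

For the last statement take a scalar $V\geq0$, continuous with compact support and not identically zero, and replace it
by $V(\varepsilon x)$. Let $\psi_{y,\xi}(x)=e^{i\xi\cdot x}\psi(x-y)$, where $\psi$ is a normalized Schwartz function
with Fourier transform supported in a ball of radius $\delta$ about the origin. Jensen's inequality gives
$$
\Tr H_-^\gamma\geq(2\pi)^{-d}\iint\langle\psi_{y,\xi},H\psi_{y,\xi}\rangle_-^\gamma\,dy\,d\xi.
$$
On letting $\varepsilon\to0$ and then $\delta\to0$, we see that the ratio of the two sides of \eqref{eq:sharp} tends
to one.
\end{proof}

The choice $T_j(\xi)=|\xi|$ gives the operator associated with $d$ independent Cauchy processes.

\begin{cor}
\label{cauchy}
For every $d\geq1$, $\gamma\geq2$ and $V$ as in Theorem \ref{sharp} we have
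$$
\Tr\big(|p_1|+\ldots+|p_d|-V\big)_-^\gamma\leq\frac{\Gamma(\gamma+1)}{\pi^d\,\Gamma(\gamma+d+1)}
\int_{\R^d}\tr V(x)_+^{\gamma+d}\,dx,
$$
and the constant is optimal.
\end{cor}

\begin{rem}
\label{two}
Theorem \ref{sharp} fails for $\gamma<2$. Let $d=1$, $T(\xi)=|\xi|$, and let $V$ be the Benjamin--Ono soliton
$Q(x)=2/(1+x^2)$. Since $|p|Q=Q^2-Q$, the operator $H$ has the eigenvalue $-1$. The right hand side of \eqref{eq:sharp}
is $\pi^{-1}\int_\R\int_0^{Q(x)}t^\gamma\,dt\,dx$. This is a strictly convex function of $\gamma$, equal to one at
$\gamma=1$ and at $\gamma=2$, so \eqref{eq:sharp} is false for $1<\gamma<2$. Its validity for a smaller exponent would
imply it in this range, by the argument of \cite{AL}.
\end{rem}

\subsection{Confining potentials}
Exchanging position and momentum moves the convexity assumption to the potential and leaves the kinetic energy free.

\begin{cor}
\label{dual}
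Let $\Psi\geq0$ be locally bounded and measurable on $\R^d$, and let $U(x)=T_1(x_1)+\ldots+T_d(x_d)$ with admissible
$T_j$. Then for all $\lambda\in\R$ and $\gamma\geq2$ the form sum $\Psi(p)+U$ satisfies
$$
\Tr\big(\Psi(p)+U-\lambda\big)_-^\gamma\leq\int_{\R^d}\int_{\R^d}\big(\lambda-\Psi(\xi)-U(x)\big)_+^\gamma\,
\frac{dx\,d\xi}{(2\pi)^d}.
$$
\end{cor}
\begin{proof}
We have $\Psi(p)+U-\lambda\geq U-(\lambda-\Psi)_+(p)$. Conjugate by the Fourier transform, and apply (F2) and Theorem
\ref{sharp} with the bounded potential $(\lambda-\Psi)_+$.
\end{proof}

This covers every symmetric L\'evy exponent $\Psi$, and in particular the Salpeter operator $\sqrt{p^2+m^2}+|x|$ on the
line.

\subsection{Isotropic kinetic energies}
Let $R_d$ denote the optimal constant in \eqref{LT} for the Laplacian and $\gamma=1$. Thus for all bounded real $U$
\begin{equation}
\label{Rd}
\Tr(-\Delta-U)_-\leq R_d\int_{\R^d}\int_{\R^d}\big(U(x)-|\xi|^2\big)_+\,\frac{dx\,d\xi}{(2\pi)^d}.
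\end{equation}

\begin{thm}
\label{comparison}
Let $d\geq1$, $1/2\leq s<1$, $m\geq0$, and $T(\xi)=(|\xi|^2+m^2)^s-m^{2s}$. For all $\gamma\geq1/s$ and all bounded
real $V$ we have
$$
\Tr\big(T(p)-V\big)_-^\gamma\leq R_d\int_{\R^d}\int_{\R^d}\big(V(x)-T(\xi)\big)_+^\gamma\,\frac{dx\,d\xi}{(2\pi)^d}.
$$
In particular, in every dimension in which $R_d=1$, the optimal constant for these operators is the semiclassical one.
\end{thm}

\begin{proof}
As in Step 1 of the proof of Theorem \ref{average}, we may assume that $\gamma=r:=1/s$ and $V\geq0$. Apply Theorem
\ref{powers} with $A=V+m^{2s}$ and $B=(-\Delta+m^2)^s$. Then $A-B=V-T(p)$ and
$$
A^r-\kappa^rB^r=-\kappa^r(-\Delta-U_\kappa),\qquad U_\kappa=\kappa^{-r}A^r-m^2.
$$
Put $b(\xi)=(|\xi|^2+m^2)^s$. By \eqref{Rd},
$$
\Tr(A^r-\kappa^rB^r)_+\leq R_d\int_{\R^d}\int_{\R^d}\big(A(x)^r-\kappa^rb(\xi)^r\big)_+\,\frac{dx\,d\xi}{(2\pi)^d}.
$$
We insert this into \eqref{eq:powers} and integrate first in $\kappa$. By the case of equality in Theorem \ref{powers},
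the inner integral is $(A(x)-b(\xi))_+^r=(V(x)-T(\xi))_+^r$.
\end{proof}

It is proved in \cite{O} that for non-negative matrix potentials $W$ of any size
$$
\Tr\Big(-\frac{d^2}{dx^2}-W\Big)_-\leq\frac{4}{3\sqrt3\,\pi}\int_\R\tr W(x)^{3/2}\,dx.
$$
This constant is $2/\sqrt3$ times the semiclassical one. The lifting argument of \cite{LW,HLW} applies such a bound in
one coordinate and the sharp inequality with $\gamma=3/2$ in the others. It gives $R_d\leq2/\sqrt3$ for every $d$, and
we obtain the following.

\begin{cor}
\label{uncond}
For $T$ and $\gamma$ as in Theorem \ref{comparison}, inequality \eqref{LT} holds with $R=2/\sqrt3<1.155$ in every
dimension. For example, the best constant $L$ in $\Tr(\sqrt{-\Delta}-V)_-^2\leq L\int_{\R^3}V_+^5$ satisfies
$$
\frac1{60\pi^2}\leq L\leq\frac{R_3}{60\pi^2}\leq\frac1{30\sqrt3\,\pi^2}.
$$
\end{cor}

\begin{rem}
The proof of Theorem \ref{comparison} uses nothing about $-\Delta$ except \eqref{Rd}. Hence any bound of the form
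\eqref{Rd} for a magnetic or Dirichlet Laplacian $S$ passes to $(S+m^2)^s-m^{2s}$ with the same constant.
\end{rem}

\section{Appendix: Trace functions}
We collect here the standard facts used above; see \cite{Bh} for the matrix statements. In (F2) and (F4) we put
$f(u)=u_+^\gamma$ with $\gamma\geq1$, and all operators are self-adjoint and bounded above.

\begin{itemize}
\item[(F1)] If $M$ is a Lipschitz path of Hermitian matrices and $\varphi\in C^1(\R)$, then $\Tr\varphi(M)$ is
Lipschitz on compact intervals, and $(\Tr\varphi(M))'=\Tr\varphi'(M)M'$ almost everywhere.
\item[(F2)] If $X\leq Y$, then $\Tr f(X)\leq\Tr f(Y)$. If $P$ is an orthogonal projection whose range lies in the form
domain of $X$, then $\Tr f(PXP)\leq\Tr f(X)$. Both follow from the min-max principle.
\item[(F3)] If $F$ is convex, $X$ is bounded and $Q$ is a finite rank orthogonal projection, then on the range of $Q$ we
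have $\Tr F(QXQ)\leq\Tr QF(X)Q$. This is Berezin's inequality \cite{Be}, that is, Jensen's inequality in an eigenbasis
of $QXQ$.
\item[(F4)] If the $X_n$ are uniformly bounded above and converge strongly to $X$ on a core of $X$, then
$\Tr f(X)\leq\liminf_n\Tr f(X_n)$. Indeed, $f(X_n)\to f(X)$ strongly and Fatou's lemma applies.
\item[(F5)] For $1\leq r\leq2$ the function $u^r$ is operator convex on $[0,\infty)$. Hence $(PAP)^r\leq PA^rP$ for
bounded $A\geq0$ and orthogonal projections $P$.
\end{itemize}

It remains to construct the path used in Theorem \ref{average}. It solves a Skorokhod problem in the cone of
non-negative matrices, run backwards from the right end of the interval. We use the penalization method.

\begin{lem}
\label{reflection}
Let $V\geq0$ be a matrix, and let $W$ be a Lipschitz path of Hermitian matrices on $[a,b]$ with $W(b)=0$. Put $G=-W'$.
There is a Lipschitz path $Z$ of Hermitian matrices with $Z(b)=0$ and $Z'\leq0$ almost everywhere, such that
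$L=V-W+Z$ is non-negative on $[a,b]$ and
$$
3\int_a^b\Tr GL^2\,d\xi=\Tr V^3-\Tr L(a)^3.
$$
\end{lem}

\begin{proof}
The map $X\mapsto X_-$ is Lipschitz in the Hilbert--Schmidt norm $\|\cdot\|_2$. Hence for $\varepsilon>0$ the problem
$$
Z_\varepsilon'=-\varepsilon^{-1}(L_\varepsilon)_-,\qquad L_\varepsilon=V-W+Z_\varepsilon,\qquad Z_\varepsilon(b)=0
$$
has a solution on $[a,b]$. It is non-increasing, and $L_\varepsilon'=G-\varepsilon^{-1}(L_\varepsilon)_-$ almost
everywhere. Let $g$ be the essential supremum of $\|G\|_2$, and let $y=\Tr(L_\varepsilon)_-^2$. By (F1),
$$
y'=-2\Tr G(L_\varepsilon)_-+\frac{2y}{\varepsilon}\geq-2g\sqrt y+\frac{2y}{\varepsilon}
\geq\frac{y-\varepsilon^2g^2}{\varepsilon}.
$$
Thus $e^{-\xi/\varepsilon}(y-\varepsilon^2g^2)$ is non-decreasing. Since $y(b)=0$, we get
$\|(L_\varepsilon)_-\|_2\leq\varepsilon g$ on $[a,b]$, and therefore $\|Z_\varepsilon'\|_2\leq g$. The positive and
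negative parts of $L_\varepsilon$ have zero product, so (F1) also gives
$$
3\int_a^b\Tr G(L_\varepsilon)_+^2\,d\xi=\Tr V^3-\Tr L_\varepsilon(a)_+^3.
$$
By the Arzel\`a--Ascoli theorem, $Z_\varepsilon$ converges uniformly along a sequence $\varepsilon\to0$ to a
non-increasing Lipschitz path $Z$ with $Z(b)=0$. The corresponding $L$ satisfies $L_-=0$, and the last identity passes
to the limit.
\end{proof}

\end{document}
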